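# A short construction of the equivariant twisted inverse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hashimoto constructed the twisted inverse pseudofunctor $f^!$ for finite diagrams of schemes, and hence for actions of flat group schemes, without equivariant compactifications. We give a short proof of his theorem, including compatibility with restriction, flat base change, preservation of coherence, and duality. It reduces to duality theory for single schemes by one dévissage: every complex on a finite diagram is built by finitely many cones from complexes coinduced from single vertices.

## 1. Statement

### Setting

All schemes are noetherian. Until the end of §6, index categories are **finite and ordered**: every endomorphism is an identity, and the relation $i\le k$, meaning that there is an arrow $i\to k$, is a partial order.

An *$I$-diagram* $X$ is a contravariant functor from $I$ to schemes, so $\phi:i\to k$ gives $X_\phi:X_k\to X_i$. It has *flat arrows* if all $X_\phi$ are flat. Its Zariski site has objects $(i,U)$ with $U\subset X_i$ open. A morphism $(k,V)\to(i,U)$ is an arrow $\phi:i\to k$ with $X_\phi(V)\subset U$, and coverings are open coverings at a fixed vertex.

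An $\mathcal O_X$-module is thus a family of $\mathcal O_{X_i}$-modules $M_i$ with transitive maps $X_\phi^*M_i\to M_k$. It is *quasi-coherent* (resp. *coherent*) if all $M_i$ are and all these maps are invertible. Let $D(X)$ be the full subcategory of the derived category of $\mathcal O_X$-modules formed by the $F$ with $F_i\in D_{qc}(X_i)$ for every $i$. Let $D^+(X)$ be its bounded below part.

A morphism $f:X\to Y$ of $I$-diagrams is proper, an open immersion, and so on, if every $f_i$ is. Consider the maps
$$\delta_\phi(f):X_k\to X_i\times_{Y_i}Y_k\qquad(\phi:i\to k).$$
We call $f$ *cartesian* if they are all isomorphisms, and *weakly cartesian* if they are all proper. An open immersion $X\subset Z$ is cartesian exactly when $Z_\phi^{-1}(X_i)=X_k$ for all $\phi$. We use two categories:

- $\mathcal C$ consists of all $I$-diagrams and the separated, finite type, weakly cartesian morphisms.
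- $\mathcal F\subset\mathcal C$ consists of the diagrams with flat arrows and the cartesian morphisms in $\mathcal C$.

A *flat map* $g:Y'\to Y$ from an $I'$-diagram to an $I$-diagram is a functor $\lambda:I'\to I$ together with flat morphisms $g_i:Y'_i\to Y_{\lambda i}$, natural in $i$. It gives an exact functor $(g^*M)_i=g_i^*M_{\lambda i}$. The base change along $g$ of a finite type morphism $X\to Y$ has components $X_{\lambda i}\times_{Y_{\lambda i}}Y'_i$. Restriction to a subcategory of $I$, and in particular evaluation at a vertex, is a special case of $g^*$.

**Theorem.** *There is a contravariant triangulated pseudofunctor $X\mapsto D^+(X)$, $f\mapsto f^!$, on $\mathcal C$ with the following properties.*

1. *On proper morphisms it is the pseudofunctor $p^\times$ right adjoint to $Rp_*$. On cartesian open immersions it is $j^*$. For a commutative square $pj=vq$, with $p,q$ proper and $j,v$ cartesian open immersions, the resulting isomorphism $j^*p^\times\cong q^\times v^*$ is the base change map.*

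*Let $f:X\to Y$ be in $\mathcal F$ and $G\in D^+(Y)$.*

2. *There are natural isomorphisms $(f^!G)_i\cong f_i^!G_i$, where $f_i^!$ is the classical twisted inverse.*

3. *Let $g:Y'\to Y$ be a flat map, where $Y'$ has flat arrows. Let $f':X'\to Y'$ be the base change of $f$, with projection $h:X'\to X$. There is a natural isomorphism $h^*f^!\cong f'^!g^*$, compatible with composition in $f$ and in $g$. In particular, $f^!$ commutes with restriction to any subcategory of $I$.*

4. *If $G$ has quasi-coherent (resp. coherent) cohomology, so does $f^!G$.*

5. *If $f$ is proper, then for every $F\in D(X)$ the counit induces an isomorphism*
$$Rf_*R\mathcal Hom(F,f^!G)\xrightarrow{\ \sim\ }R\mathcal Hom(Rf_*F,G).$$

For the equivariant case, let $\mathbb G$ be a flat group scheme of finite type over $S$. A $\mathbb G$-scheme $X$ gives the diagram with vertices $X$, $\mathbb G\times_SX$, $\mathbb G\times_S\mathbb G\times_SX$ and the usual face maps. Its quasi-coherent modules are the equivariant quasi-coherent sheaves on $X$. Separated $\mathbb G$-morphisms of finite type give morphisms in $\mathcal F$, and (2) says that $f^!$ commutes with forgetting the action.

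### Previous work

On $\mathcal F$, the theorem is due to Hashimoto [H1, Theorem 16.4, Proposition 14.14, Theorem 17.8, Corollary 18.4, Theorem 21.1]. There the construction is made for schemes separated of finite type over a separated base, and (5) is proved for $F$ bounded above with coherent cohomology. An expanded account is [H2].

I know of no other proof in this generality. Neeman's construction for stacks [N2] assumes that the morphism of stacks has a compactification. The ind-coherent and solid theories [Ga, Sc] use different coefficient categories and $\infty$-categorical foundations.

The proof in [H1] works with the *left* adjoints of evaluation, which are derived using K-flat resolutions on ringed sites. It obtains $p^\times$ from compact generation and Brown representability. Its key step, Proposition 14.14, tests against perfect complexes tensored with powers of a boundary ideal. It then passes to a colimit and runs an induction involving a further family of right adjoints. Open base change is deduced only after composing with other functors on both sides, so the gluing uses a formalism with sixteen axioms.

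### What is new

The contribution is the proof, together with the extension of (1) from $\mathcal F$ to $\mathcal C$.

- We decompose the argument $G$ of $p^\times$ using the *right* adjoints of evaluation. This gives the existence of $p^\times$, open base change, and the key step, each by a short calculation. It needs no K-flat resolutions, compact objects, Brown representability, or ideal powers on diagrams.
- Base change along cartesian open immersions holds for *every* proper morphism of diagrams. Deligne's ordinary gluing argument therefore applies.
- Because flat maps may change the index category, one natural transformation $\beta$ with two pasting laws replaces the separate restriction and base change maps. Parts (4) and (5) then follow directly from (3).

The formula $f^!=j^*p^\times$ and the gluing argument are Deligne's [De, §3]; see also [Zh]. The idea of compactifying the diagram instead of the action is Hashimoto's. He also notes, after his construction, that $p^\times$ commutes with coinduction [H1, §20]. The term "weakly cartesian" and Lemma 6(c) appear in [Hö, §2]. I do not reprove the later applications in [H1], such as the generalization of Watanabe's theorem.

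### Results used

Besides K-injective resolutions and standard sheaf cohomology [Sp, St], we use four classical facts about single noetherian schemes.

- **(N)** A separated morphism of finite type is an open immersion followed by a proper morphism (Nagata; see [Co]).
- **(B)** $Rf_*$ preserves $D_{qc}$, and on $D_{qc}$ it commutes with flat base change [Li, 3.9.2, 3.9.5].
- **(D)** For $p$ proper, $Rp_*$ has a right adjoint $p^\times$ on $D_{qc}$. It preserves $D^+_{qc}$ and $D^+_{coh}$ [Li, 4.1.1; St, Tag 0AU1].
- **(V)** For a fibre square $ph=gp'$ with $p$ proper and $g$ flat, the base change map $h^*p^\times\to p'^\times g^*$ is invertible on $D^+_{qc}$ [Ve, Theorem 2; Li, 4.4.3].

No result of [H1] or [H2] is used.

## 2. Dévissage

Evaluation at $k$ is exact on modules. Its right adjoint is *coinduction*,
$$(C_kM)_i=\prod_{\phi:i\to k}X_{\phi*}M,$$
with structure maps given by projections. Hence $C_k$ preserves K-injective complexes. The product is finite, it vanishes unless $i\le k$, and $(C_kM)_k=M$.

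**Lemma 1.** *Every complex $F$ of $\mathcal O_X$-modules has a K-injective resolution built by finitely many shifts and cones from complexes $C_kJ$, with $J$ K-injective. If $F$ lies in $D(X)$ (resp. $D^+(X)$), these $J$ can be taken in $D_{qc}$ (resp. $D^+_{qc}$).*

*Proof.* Induct on the size of a downward closed set $\Sigma$ of vertices outside which $F$ is acyclic. If $\Sigma$ is empty, take the resolution $0$.

Otherwise choose $k$ maximal in $\Sigma$ and a K-injective resolution $F_k\to J$. The adjoint map $F\to C_kJ$ is a quasi-isomorphism at $k$, and $C_kJ$ vanishes outside $\Sigma$. So its cone is acyclic outside $\Sigma\setminus\{k\}$, and has a resolution $F'$ of the required form. Then $\operatorname{Cone}(C_kJ\to F')[-1]$ resolves $F$. By (B), the construction stays within $D(X)$, resp. $D^+(X)$. ∎

This also tells us how to compute direct images. Following [Sp], call a complex $J$ on a scheme *limp* if $\Gamma(U,J)\to R\Gamma(U,J)$ is a quasi-isomorphism for every open $U$. K-injective complexes are limp, and limp complexes compute derived direct images. They are stable under shifts, cones and restriction to opens, and under direct images by the Leray isomorphism.

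Call a complex on a diagram limp if it is limp at every vertex. The resolutions in Lemma 1 are limp. Thus $Rf_*$ and $RC_k$ are computed termwise on limp complexes, and preserve them.

**From now on $f_*$ and $C_k$ denote the derived functors.** Computing on limp complexes, the identities
$$(f_*F)_i=f_{i*}F_i,\qquad (gf)_*=g_*f_*,\qquad f_*C_k=C_kf_{k*}$$
pass from modules to derived categories, together with their compatibilities. So does $j^*C_k=C_kj_k^*$ for a cartesian open immersion $j$.

Call $G$ *coinduced from $k$* if $G\cong C_kM$ for some $M$. For such $G$ and any $F$, evaluation is a bijection
$$\operatorname{Hom}(F,G)\xrightarrow{\ \sim\ }\operatorname{Hom}(F_k,G_k).\tag{$*$}$$
By Lemma 1, a morphism of triangulated functors on $D^+(X)$ is invertible as soon as it is invertible on coinduced objects.

## 3. Proper morphisms

Let $p:Z\to Y$ be any proper morphism of diagrams. A *trace* is a map $t:p_*H\to G$ with $H\in D(Z)$ and $G\in D(Y)$. It is *universal* if
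$$\operatorname{Hom}(F,H)\to\operatorname{Hom}(p_*F,G),\qquad u\mapsto t\circ p_*u,$$
is bijective for every $F\in D(Z)$.

**Lemma 2.**

(a) *If $H$ and $G$ are coinduced from $k$ and $t_k$ is universal, then $t$ is universal. In particular, if $s:p_{k*}N\to M$ is universal, so is $C_ks:p_*C_kN\to C_kM$.*

(b) *The functor $p_*:D(Z)\to D(Y)$ has a right adjoint $p^\times$, which preserves $D^+$.*

*Proof.* Part (a) follows from $(*)$.

For (b), we need a universal trace for each $G$, with $H$ bounded below if $G$ is. By (a) and (D), coinduced objects have one. The property is stable under shifts, so by Lemma 1 it remains to treat cones.

Let $G'\to G''\to G\to G'[1]$ be a triangle, with universal traces $t':p_*H'\to G'$ and $t'':p_*H''\to G''$. Universality of $t''$ lifts $G'\to G''$ to a map $H'\to H''$. Let $H$ be its cone, and complete $(t',t'')$ to a morphism of triangles by $t:p_*H\to G$. The five lemma shows that $t$ is universal. ∎

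As right adjoints, the $p^\times$ form a triangulated pseudofunctor, whose counits $\varepsilon$ are the universal traces. We suppress the canonical isomorphisms $(pq)^\times\cong q^\times p^\times$ and $(gh)^*\cong h^*g^*$. Every trace $t$ equals $\varepsilon\circ p_*u$ for a unique $u:H\to p^\times G$, and we say that $u$ *classifies* $t$.

### The map $\beta$

A *base change square* is a commutative square
$$\begin{array}{ccc}
Z'&\xrightarrow{\ h\ }&Z\\
{\scriptstyle p'}\downarrow&&\downarrow{\scriptstyle p}\\
Y'&\xrightarrow{\ g\ }&Y
\end{array}$$
in which $p$ is proper, $g$ is a flat map, and $Z\times_YY'=Z'\sqcup Z''$ for some diagram $Z''$.

By (B), applied at each vertex, $g^*p_*H$ is the direct image of the pullback of $H$ to $Z\times_YY'$. So it has $p'_*h^*H$ as a direct summand. A trace $t:p_*H\to G$ therefore *pulls back* to the trace
$$p'_*h^*H\hookrightarrow g^*p_*H\xrightarrow{\ g^*t\ }g^*G.$$
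Let
$$\beta:h^*p^\times\to p'^\times g^*$$
classify the pullback of the counit. It is a morphism of triangulated functors. It is invertible at $G$ exactly when the universal trace for $G$ pulls back to a universal trace. For a fibre square of schemes it is the map in (V).

**Lemma 3.** *The map $\beta$ is compatible with horizontal and vertical pasting of base change squares. It is the identity if both horizontal arrows, or both vertical arrows, are identities.*

*Proof.* The base change isomorphisms for direct images are compatible with pasting, since on limp resolutions they are induced by pullback of sections. Inclusions of summands also compose. Hence pulling back a trace in two steps gives its pullback through the pasted square. Likewise, the pullback of a composite trace $t\circ p_*t'$ is the composite of the pullbacks of $t$ and $t'$.

So in each pasting law the two maps being compared classify the same trace, and are equal. The last assertion is immediate. ∎

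An *open square* is a commutative square as above in which $p,p'$ are proper and $g,h$ are cartesian open immersions. It is a base change square. Indeed, $Z'_i\to p_i^{-1}(Y'_i)$ is a proper open immersion, so its image is open and closed. The complements form a diagram because $h$ is cartesian.

**Proposition 4.** *For every open square, $\beta$ is invertible on $D^+(Y)$.*

*Proof.* We may assume that $G$ is coinduced from $k$. By Lemma 2(a), it has a universal trace $t:p_*H\to G$ with $H$ coinduced from $k$ and $t_k$ universal. Then $h^*H$ and $g^*G$ are also coinduced from $k$. By Lemma 2(a) again, it suffices to show that the pullback of $t_k$ is universal.

Its restriction to $p_k^{-1}(Y'_k)$ is universal by (V). Passing to the open and closed part $Z'_k$ preserves universality, as one sees by testing on complexes extended by zero from $Z'_k$. ∎

The next proposition is the key step. Let $\beta_i:(p^\times G)_i\to p_i^\times G_i$ be $\beta$ for the flat map $Y_i\to Y$. It classifies $\varepsilon_i$.

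**Proposition 5.** *Suppose that $Y$ has flat arrows. Let $X\subset Z$ be a cartesian open immersion such that $X\to Y$ is cartesian. Then $\beta_i$ is invertible over $X_i$ for every $G\in D^+(Y)$.*

*Proof.* We may assume that $G=C_kM$ with $M\in D^+_{qc}(Y_k)$. Let $s:p_{k*}N\to M$ be universal. By Lemma 2(a), $\varepsilon_i$ is the finite direct sum, over $\phi:i\to k$, of the traces
$$Y_{\phi*}s:\ p_{i*}Z_{\phi*}N=Y_{\phi*}p_{k*}N\to Y_{\phi*}M.$$
Fix $\phi$. Put $W=Z_i\times_{Y_i}Y_k$, with projections $a:W\to Z_i$ and $b:W\to Y_k$. The induced map $\pi:Z_k\to W$ is proper. Since $p_k=b\pi$, we may take $s=s'\circ b_*e$ with universal traces
$$s':b_*N'\to M,\qquad e:\pi_*N\to N'.$$

The trace $Y_{\phi*}s':p_{i*}a_*N'\to Y_{\phi*}M$ is universal. Indeed, $Y_\phi$ is flat, so (B) gives, for $F\in D_{qc}(Z_i)$,
$$\begin{aligned}
\operatorname{Hom}(F,a_*N')&=\operatorname{Hom}(a^*F,N')=\operatorname{Hom}(b_*a^*F,M)\\
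&=\operatorname{Hom}(Y_\phi^*p_{i*}F,M)=\operatorname{Hom}(p_{i*}F,Y_{\phi*}M).
\end{aligned}$$
This bijection is $u\mapsto Y_{\phi*}s'\circ p_{i*}u$, because the map in (B) is adjoint to $p_{i*}F\to p_{i*}a_*a^*F$.

It follows that the $\phi$-summand of $\beta_i$ is $a_*e$. We must therefore show that $e$ is invertible over $a^{-1}(X_i)=X_i\times_{Y_i}Y_k$. The preimage of this open set under $\pi$ is $Z_\phi^{-1}(X_i)=X_k$. Since $X\to Y$ is cartesian, $\pi$ is an isomorphism over it. By (V), $e$ restricts there to a universal trace for an isomorphism, and such a trace is invertible. ∎

## 4. Compactification and gluing

**Lemma 6.**

(a) *Proper morphisms and cartesian open immersions lie in $\mathcal C$. If $g\in\mathcal C$, then $f\in\mathcal C$ if and only if $gf\in\mathcal C$.*

(b) *Every separated finite type morphism $f:X\to Y$ of diagrams factors as $X\xrightarrow{j}Z\xrightarrow{p}Y$, with $j$ a dense open immersion and $p$ proper.*

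(c) *If $f\in\mathcal C$, then $j$ is cartesian in every such factorization.*

*Proof.* Recall that if $vu$ is proper and $v$ is separated, then $u$ is proper.

(a) This fact shows that proper morphisms are weakly cartesian. It also gives the last assertion, since $\delta_\phi(gf)$ is $\delta_\phi(f)$ followed by a base change of $\delta_\phi(g)$.

(b) By (N), choose for each $i$ an open immersion $X_i\subset P_i$ over $Y_i$, with $P_i$ proper over $Y_i$. Let $Q_k$ be the fibre product over $Y_k$ of the schemes $P_i\times_{Y_i}Y_k$, one for each arrow $\phi:i\to k$ with target $k$. It is proper over $Y_k$.

On points with values in any scheme, define
$$Q_\psi\bigl(y,(z_\chi)_\chi\bigr)=\bigl(Y_\psi y,(z_{\psi\phi})_\phi\bigr)\qquad(\psi:k\to l).$$
This makes $Q$ a diagram, and $x\mapsto(f_kx,(X_\phi x)_\phi)$ defines a morphism $X\to Q$ over $Y$. Each $X_k\to Q_k$ is an immersion, because its composite with the projection to $P_k$ is one. Let $Z_k$ be its scheme-theoretic image. These images form a diagram $Z$ with the required properties.

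(c) In $X_k\to Z_\phi^{-1}(X_i)\to X_i\times_{Y_i}Y_k$, the composite is proper and the second map is separated. So the first map is a proper dense open immersion, hence an isomorphism. ∎

A *compactification* of $f\in\mathcal C$ is a factorization $f=pj$ with $p$ proper and $j$ a cartesian open immersion. Part (1) of the theorem now follows by Deligne's argument, exactly as for schemes. We include it for completeness. Write $[ph=gp']$ for the isomorphism $\beta$ of an open square.

**Definition of $f^!$.** A morphism of compactifications $(j',p')\to(j,p)$ is a map $r$ with $rj'=j$ and $pr=p'$. It is proper, and $[rj'=j\circ\mathrm{id}]$ gives an isomorphism
$$\rho_r:j'^*p'^\times\to j^*p^\times.$$
By Lemma 3, $\rho_r$ is transitive in $r$.

The compactifications of $f$ form a cofiltered category. To see this, let $L$ be the limit over $Y$ of a finite system of them. Then $L$ is proper over $Y$, so $X\to L$ lies in $\mathcal C$ by Lemma 6(a). A compactification of $X\to L$ gives a cone on the system. Thus the $\rho_r$ identify all the functors $j^*p^\times$ canonically, and we call the result $f^!$.

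**Composition.** Given $X\xrightarrow{f}Y\xrightarrow{g}T$ in $\mathcal C$, choose compactifications $f=pj$ and $g=qv$, and then a compactification $vp=rl$. They form a *staircase*
$$\begin{array}{ccccc}
X&\xrightarrow{\ j\ }&A&\xrightarrow{\ l\ }&E\\
&&\downarrow{\scriptstyle p}&&\downarrow{\scriptstyle r}\\
&&Y&\xrightarrow{\ v\ }&B\\
&&&&\downarrow{\scriptstyle q}\\
&&&&T.
\end{array}$$
Define
$$\gamma:\ (gf)^!=j^*l^*r^\times q^\times\xrightarrow{\ [rl=vp]\ }j^*p^\times v^*q^\times=f^!g^!.$$

We check that $\gamma$ does not depend on the staircase. Say that a primed staircase *dominates* this one if there are morphisms of compactifications $a:A'\to A$ and $b:B'\to B$, and a map $e:E'\to E$ with $el'=la$ and $re=br'$. Any two staircases are dominated by a third. For this, choose $A'$ and $B'$ by cofilteredness, and then compactify
$$A'\to(E_1\times_{B_1}B')\times_{B'}(E_2\times_{B_2}B').$$

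Given a domination, the open square $(re)l'=v(pa)$ is a vertical pasting in two ways: of $el'=la$ with $rl=vp$, and of $r'l'=v'p'$ with $bv'=v\circ\mathrm{id}$. Also, the square defining $\rho_e$ is the horizontal pasting of the square defining $\rho_a$ with $el'=la$. By Lemma 3 and naturality, $\gamma\circ\rho_e$ and $(\rho_a\rho_b)\circ\gamma'$ both equal
$$j'^*l'^*(re)^\times q^\times\xrightarrow{\ [(re)l'=v(pa)]\ }j'^*a^\times p^\times v^*q^\times\xrightarrow{\ \rho_a\ }j^*p^\times v^*q^\times.$$
So $\gamma$ is well defined.

**Associativity and normalization.** For three composable morphisms, compactify once more to get a staircase containing three open squares. By Lemma 3, each side of the associativity identity applies $\beta$ first for the upper right square and then for the other two, in one order or the other. Those last two maps act on disjoint factors of the composite functor, so they commute.

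The unit laws and the first two assertions of (1) follow by taking staircases whose square has identity horizontal or identity vertical arrows. For the last assertion, use the given open square as the square of the staircase. This proves (1). ∎

## 5. Proof of (2)–(5)

Let $f\in\mathcal F$, with compactification $X\xrightarrow{j}Z\xrightarrow{p}Y$.

**(2)** This is Proposition 5, since $f_i^!=j_i^*p_i^\times$.

**(3)** Base change along $g$ gives a compactification $f'=p'j'$ and a projection $\bar h:Z'\to Z$. Define
$$h^*f^!=j'^*\bar h^*p^\times\xrightarrow{\ j'^*\beta\ }j'^*p'^\times g^*=f'^!g^*.$$

Base change preserves morphisms of compactifications and staircases. By vertical pasting, $\beta$ respects composition of proper morphisms. By horizontal pasting in the cube formed by an open square and its base change, it commutes with the isomorphisms of Proposition 4. Hence our map commutes with $\rho$ and $\gamma$. That is, it is independent of the compactification and compatible with composition in $f$. Compatibility with composition in $g$ is horizontal pasting.

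It remains to prove invertibility. Fix $i\in I'$ and put $k=\lambda i$. The flat maps $Y'_i\to Y'\to Y$ and $Y'_i\to Y_k\to Y$ agree, so Lemma 3 gives a commutative square
$$\begin{array}{ccc}
\bar h_i^*(p^\times G)_k&\longrightarrow&(p'^\times g^*G)_i\\
\downarrow&&\downarrow\\
\bar h_i^*p_k^\times G_k&\longrightarrow&p_i'^\times g_i^*G_k.
\end{array}$$
The vertical maps are invertible over $X'_i$ by Proposition 5, and the bottom map is invertible by (V). So the top map is invertible over $X'_i$, as required.

**(4)** Since the arrows are flat, $G$ has quasi-coherent cohomology exactly when every $Y_\phi^*G_i\to G_k$ is invertible. The same holds on $X$. This condition concerns one arrow at a time, so by (3) we may assume that $I=\{0\xrightarrow{\phi}1\}$.

Let $g:Y\to Y_0$ be the flat map with components $\mathrm{id}$ and $Y_\phi$. The condition on $G$ says that $g^*G_0\cong G$. Since $f$ is cartesian, it is the base change of $f_0$ along $g$. Thus (3) gives
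$$f^!G\cong f^!g^*G_0\cong h^*f_0^!G_0,$$
which has quasi-coherent cohomology. The coherent case now follows from (2) and (D).

**(5)** Let $t:f_*H\to G$ be the universal trace, and fix an object $(i,U)$ of the site of $Y$. The category $i/I$ of arrows $\phi:i\to k$ is finite and ordered. On it define the diagram $Y'$ with vertices $Y_\phi^{-1}(U)\subset Y_k$. It has flat arrows and an evident flat map $g:Y'\to Y$. Use the notation of (3).

The sites of $Y'$ and $X'$ are the localizations of those of $Y$ and $X$ at $(i,U)$ and $(i,f_i^{-1}U)$. The functors $g^*$ and $h^*$ are the corresponding restrictions. On any ringed site, the $n$th hypercohomology of $R\mathcal Hom(A,B)$ over an object is $\operatorname{Hom}(A,B[n])$, computed in the derived category of the localized site.

So on $n$th hypercohomology over $(i,U)$, the map in (5) is
$$\operatorname{Hom}(h^*F,h^*H[n])\to\operatorname{Hom}(f'_*h^*F,g^*G[n]),\qquad u\mapsto t'[n]\circ f'_*u,$$
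where $t'$ is the pullback of $t$. By (3), $t'$ is universal, so this map is bijective. As $(i,U)$ and $n$ are arbitrary, sheafifying gives (5). This completes the proof of the theorem. ∎

## 6. Comparison with Hashimoto's statements

**The composition data.** Theorem 16.4 of [H1] says that proper morphisms and dense open immersions satisfy the sixteen conditions of [H1, Definition 11.1]. This formulation also follows from the above.

- Conditions 1–6, 8, 13 and 14 are immediate from the definitions.
- Condition 7, the existence of factorizations, is Lemma 6(b).
- Conditions 9 and 15, the existence and boundedness of $p^\times$, are Lemma 2(b).
- His squares are fibre squares, because a proper dense open immersion is invertible, and his map $\zeta$ is our $\beta$. So conditions 10–12 follow from Lemma 3.
- In condition 16, the lower open immersion is cartesian by Lemma 6(c). The square is then an open square, and Proposition 4 applies.

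His functors and composition isomorphisms are given by the formulas of §4 with dense compactifications. So our pseudofunctor restricts to his.

**Infinite index categories.** Hashimoto constructs $f^!$ only for finite $I$, but states two of the accompanying results more generally. We recover these by his own reductions, which are not needed for the theorem above.

Direct images are still computed vertexwise for any small $I$. Indeed, cohomology may be computed with abelian sheaves, for which evaluation has the exact left adjoint $M\mapsto(\bigoplus_{\phi:i\to k}X_\phi^{-1}M)_k$. Hence K-injective complexes are limp.

*Proposition 14.14 of [H1]* allows an ordered $I$ in which each full subcategory $I_{\ge i}$ is finite. Restriction to $I_{\ge i}$ has extension by zero as an exact left adjoint, and this commutes with $p_*$. So universal traces restrict to universal traces on $I_{\ge i}$, where Proposition 5 applies.

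*Theorem 21.1 of [H1]* is (5) for any small $I$, with separated schemes and each $G_i$ bounded below. Here $f$ is proper and cartesian, and the arrows are flat. So evaluation has the exact left adjoint $(L_iM)_k=\bigoplus_{\phi:i\to k}X_\phi^*M$.

By [N1], each $D_{qc}(X_i)$ is compactly generated and each $f_{i*}$ preserves direct sums. Also by [N1], a triangulated functor on a compactly generated category that preserves direct sums has a right adjoint. The images of compact generators under the $L_i$ compactly generate $D(X)$, so $f^\times$ exists.

By (B), $L_if_{i*}\cong f_*L_i$, and taking right adjoints gives $(f^\times G)_i\cong f_i^\times G_i$. Thus a trace is universal exactly when it is universal at every vertex. By (V), the trace $t'$ in the proof of (5) is universal, and that proof applies unchanged.
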